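# q-intersection formulas for Hecke cusps, bipartite quivers and q-real numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Qiu expressed the left and right q-deformed rationals as ratios of bigraded intersection numbers on a disk with three decorations, equivalently in the Calabi–Yau-𝕏 category of type $A_2$. We extend their theorem to every connected bipartite quiver. This includes disks with any number $n\ge3$ of decorations, where the rationals are replaced by the cusps of a Hecke group. For $n=3$ we extend it to all irrational slopes. We also determine exactly which pairs of closed arcs on a decorated disk exhibit the collapse of the two gradings that Fan and Qiu observed.

## 1. Known results and new results

Put $q=q_2/q_1$. The *weight* of $q_1^aq_2^b$ is $a+b$. A Laurent polynomial is *pure* of weight $d$ if all its monomials have weight $d$.

We write $\operatorname{Int}$ for the bigraded intersection number of [KS, FQ]. An intersection of bi-index $a+b\mathbb X$ contributes $q_1^aq_2^b$, with an extra factor $1+q$ at an interior crossing of two closed arcs. Closed arcs are always simple and join distinct decorations.

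### Known results

The right and left q-rationals $[x]^\sharp_q$ and $[x]^\flat_q$ were introduced in [MO1] and [BBL]. On the 3-decorated disk, let $\eta_x$ be the closed arc of rational slope $x$, and let $\gamma_0,\gamma_\infty$ be the open arcs dual to $\eta_0,\eta_\infty$. For $x\neq0,\infty$, the main theorem of Fan and Qiu [FQ, §§3.3–3.4] reads

$$[x]_q^\sharp=\varepsilon\,\frac{\operatorname{Int}(\gamma_\infty,\eta_x)}{\operatorname{Int}(\gamma_0,\eta_x)},\qquad [x]_q^\flat=\varepsilon'\,\frac{\operatorname{Int}(\eta_x,\eta_0)}{\operatorname{Int}(\eta_x,\eta_\infty)}.\tag{1}$$

Here and below, $(\varepsilon,\varepsilon')=(1,q_1^{-1})$ for $x>0$ and $(-q_1^{-1},-1)$ for $x<0$. The four intersection numbers are pure, a fact that Fan and Qiu call surprising. Their theorem refines the 2-Calabi–Yau formulas of [BBL].

The closest other results that I know are these.

- Jouteur, Paris-Romaskevich and Thomas [JPT] prove positivity of the q-Farey determinants of any two rationals.
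- Propp [P] gives a dimer model for q-deformed positive real numbers at real $q>0$.
- Heng [H] computes the mass growth of pseudo-Anosov elements of rank two Artin groups from rank two matrices.

### All bipartite quivers

Let $Q$ be a finite connected quiver with at least one arrow and with vertex set $I=I_\infty\sqcup I_0$. Assume that all arrows go from $I_\infty$ to $I_0$. Multiple arrows are allowed.

Let $(a_{ij})$ be the symmetric adjacency matrix, $\lambda$ its largest eigenvalue, and $\omega$ a positive eigenvector. The eigenvalue equation gives $\sum_{I_\infty}\omega_i^2=\sum_{I_0}\omega_j^2$, and we normalise both sums to $1$.

Let $\mathcal D$ be the Calabi–Yau-𝕏 category of $Q$ [FQ, §4.1], with simples $X_i$. Let $P_i$ be the corresponding projectives of the Ginzburg algebra. Put

$$h(M,N)=\sum_{a,b}q_1^aq_2^b\dim\operatorname{Hom}(M,N[a+b\mathbb X]).$$

Then $h(P_i,X_j)=\delta_{ij}$, and the only nonzero values between simples are

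$$h(X_k,X_k)=1+q_2,\qquad h(X_i,X_j)=a_{ij}q_1,\qquad h(X_j,X_i)=a_{ij}q\qquad(i\in I_\infty,\ j\in I_0).\tag{2}$$

Let $T=\prod_{I_\infty}\phi_{X_i}$ and $U=\prod_{I_0}\phi_{X_j}$, each a product of commuting spherical twists. Let $\mathcal O$ be the set of all shifts of the objects $gX_i$, where $g$ is a word in $T^{\pm1},U^{\pm1}$. Define

$$T_q=\begin{pmatrix}q&\lambda\\0&1\end{pmatrix},\qquad U_q=\begin{pmatrix}1&0\\-q\lambda&q\end{pmatrix},\qquad J=\begin{pmatrix}\lambda&q-1\\1-q&q\lambda\end{pmatrix}.$$

Let $g_q$ be the matrix product corresponding to $g$, and put $e_\infty=(1,0)^t$, $e_0=(0,1)^t$. For $c\in\{0,\infty\}$, let $x=g_1(c)\in\mathbb R\cup\{\infty\}$ under the Möbius action. With a bar denoting $q\mapsto q^{-1}$, set

$$\binom{R_x^\sharp}{S_x^\sharp}=g_qe_c,\qquad \binom{R_x^\flat}{S_x^\flat}=J\,\overline{g_qe_c},\qquad [x]^\sharp_q=\frac{R^\sharp_x}{S^\sharp_x},\qquad [x]^\flat_q=\frac{R^\flat_x}{S^\flat_x}.$$

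Direct multiplication gives $T_qJ=qJ\overline{T_q}$ and $U_qJ=qJ\overline{U_q}$. Hence, for $c=\infty$,

$$[x]^\sharp_q=g_q(\infty),\qquad [x]_q^\flat=g_q\big(\lambda/(1-q)\big).$$

For $\lambda=1$ these are the usual q-rationals, and $J$ is the transition map of Thomas and Jouteur (see [JPT, §2]).

**Theorem A.** *Let $M=gX_i$ with $i\in I_c$, and let $x=g_1(c)$.*

1. *Every $h(P_j,M)$ is pure. So is $h(M,N)$, for every $N\in\mathcal O$ that is not a shift of $M$. The fractions $[x]_q^\sharp$ and $[x]^\flat_q$ do not depend on the pair $(g,c)$ representing $x$.*

2. *If $x\ne0,\infty$, then*
$$[x]^\sharp_q=\varepsilon\,\frac{\sum_{j\in I_\infty}\omega_j\,h(P_j,M)}{\sum_{j\in I_0}\omega_j\,h(P_j,M)},\qquad [x]^\flat_q=\varepsilon'\,\frac{\sum_{j\in I_0}\omega_j\,h(M,X_j)}{\sum_{j\in I_\infty}\omega_j\,h(M,X_j)}.$$

3. *Let $y=g'_1(c')\neq x$. Up to signed monomials in $q_1,q_2$,*
$$\sum_{j\in I_{c'}}\omega_j\,h(M,g'X_j)=\omega_i\,(R_y^\sharp S_x^\flat-S_y^\sharp R_x^\flat),$$
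$$\sum_{j\notin I_{c'}}\omega_j\,h(P_j,g'^{-1}M)=\omega_i\,(R_y^\sharp S_x^\sharp-S_y^\sharp R_x^\sharp).$$
*In particular, each of these determinants has coefficients of one sign.*

For $Q=A_2$, part 2 is (1), and the positivity in part 3 is contained in [JPT]. The extension to all other $Q$, including wild quivers, is new to my knowledge.

For the topological form, take the $n$-decorated disk with a chain of closed arcs $\eta_1,\dots,\eta_{n-1}$ and dual open arcs $\gamma_j$. Bigrade them according to the bipartite quiver $A_{n-1}$ with $I_\infty$ the odd vertices.

We use the following known dictionary ([KS] and [IQZ, Theorem A]; for the open arcs see also [FQ, §4.2]). Bigraded closed arcs $\eta$ correspond bijectively to reachable spherical objects $X(\eta)$, with $X(\eta_j)=X_j$. Braid twists act as the corresponding spherical twists, and

$$\operatorname{Int}(\eta,\eta')=h(X(\eta),X(\eta')),\qquad \operatorname{Int}(\gamma_j,\eta)=h(P_j,X(\eta)).$$

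In this case $\lambda=2\cos(\pi/n)$ and $\omega_j$ is proportional to $\sin(j\pi/n)$. The map $z\mapsto-1/z$ conjugates $T_1$ to $U_1$ and swaps $0$ and $\infty$. So the numbers $g_1(c)$ are exactly the cusps of the Hecke group $\langle z+\lambda,\,-1/z\rangle$. Theorem A therefore gives:

**Corollary.** *Let $n\geq3$, and let $x=g_1(c)\ne0,\infty$ be a cusp of this Hecke group. Put $\eta=g\eta_i$ with $i\in I_c$. Then*

$$[x]^\sharp_q=\varepsilon\,\frac{\sum_{j\text{ odd}}\sin\frac{j\pi}n\,\operatorname{Int}(\gamma_j,\eta)}{\sum_{j\text{ even}}\sin\frac{j\pi}n\,\operatorname{Int}(\gamma_j,\eta)},\qquad [x]^\flat_q=\varepsilon'\,\frac{\sum_{j\text{ even}}\sin\frac{j\pi}n\,\operatorname{Int}(\eta,\eta_j)}{\sum_{j\text{ odd}}\sin\frac{j\pi}n\,\operatorname{Int}(\eta,\eta_j)}.$$

For $n=5$ this covers every nonzero element of $\mathbb Q(\sqrt5)$, since all of these are cusps [L].

### All irrational slopes

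The q-deformed irrationals were introduced in [MO2]. For irrational $x$ and real $q>0$, the limit $[x]_q=\lim_{u\to x}[u]^\sharp_q$ over rational $u$ exists. This is [BBL, Theorem 2.11] for $q<1$. The case $q>1$ follows from $[-u]^\sharp_q=-q^{-1}[u]^\sharp_{1/q}$.

Let $\wp$ be the Weierstrass function of $\mathbb Z[\mathrm i]$. Model the interior of the 3-decorated disk by $\mathbb C$, decorated by the three finite critical values of $\wp$. For rational $u$, the arc $\eta_u$ is the image of a straight segment of slope $u$ [FQ, §3.1]. For irrational $x$, a *segment of slope $x$* means the $\wp$-image of a bounded open straight segment of slope $x$ in $\mathbb C\setminus\frac12\mathbb Z[\mathrm i]$.

**Theorem B.** *Let $x$ be irrational, and draw $\gamma_0,\gamma_\infty$ nearly straight, as in §4. For every bigraded segment $\ell$ of slope $x$, both $\operatorname{Int}(\gamma_c,\ell)$ are pure. For long $\ell$ the expression below is a function of $q$ alone, and for every real $q>0$,*

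$$\varepsilon\,\frac{\operatorname{Int}(\gamma_\infty,\ell)}{\operatorname{Int}(\gamma_0,\ell)}\longrightarrow[x]_q$$

*as the flat length of $\ell$ tends to infinity, uniformly in the position of $\ell$.*

No Diophantine condition on $x$ is needed. The convergence is numerical for each $q>0$; coefficientwise convergence is not claimed.

### When the gradings collapse

Let $\alpha,\beta$ be non-isotopic closed arcs on the $n$-decorated disk that are in minimal position and meet. A crossing has four corners, and a common endpoint has two. For a complementary region $F$ of $\alpha\cup\beta$, let $2k_F$ be its number of corners and $m_F$ the number of decorations in its interior.

**Theorem C.** *The following are equivalent.*

1. *$\operatorname{Int}(\alpha,\beta)$ is pure.*
2. *Every inner region satisfies $k_F+m_F=2$.*
3. *The outer region satisfies $k_F+m_F=n-2$.*

*These conditions always hold for $n=3$, and they fail for some pair whenever $n\geq4$.*

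**Sources of ideas.** The pair $T,U$ with Perron–Frobenius weights imitates Thurston's construction [T]. The normal form argument in Proposition 2 is inspired by the automata of [BDL] and [H]. Lemma 5 is a form of the Denjoy–Koksma inequality.

## 2. Proof of Theorem A

Write $M\langle1\rangle=M[1-\mathbb X]$, so that $h(M,N\langle1\rangle)=q\,h(M,N)$. Calabi–Yau duality says

$$h(N,M)(q_1,q_2)=q_2\,h(M,N)(q_1^{-1},q_2^{-1}).$$

It exchanges the weights $d$ and $1-d$.

We use the standard properties of twists [ST]. We have $\phi_X(X)=X\langle1\rangle$ and $\phi_{gX}=g\phi_Xg^{-1}$. The product of the twists in pairwise orthogonal spherical objects is the cone of the total evaluation map. We identify autoequivalences that act equally on isomorphism classes of objects.

### 2.1. Euler characteristics

Put $\chi(M,N)=h(M,N)|_{q_1=-1,\,q_2=-q}$, which is additive on triangles. If $h(M,N)$ is pure of weight $d$, then

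$$h(M,N)=(-q_1)^d\chi(M,N).\tag{3}$$

Let $q$ act on the Grothendieck group by $\langle1\rangle$. Then $[\phi_XM]=[M]-\chi(X,M)[X]$.

Define $Z=(Z_\infty,Z_0)^t$ by $Z_c(M)=\sum_{j\in I_c}\omega_j\chi(P_j,M)$. Checking on simples with (2) gives $Z(TM)=T_qZ(M)$ and $Z(UM)=U_qZ(M)$. In the same way,

$$\sum_{I_\infty}\omega_j\chi(M,X_j)=(1-q)\overline{Z_\infty}+q\lambda\overline{Z_0},\qquad \sum_{I_0}\omega_j\chi(M,X_j)=-\lambda\overline{Z_\infty}+(1-q)\overline{Z_0}.$$

Hence, for $M=gX_i$,

$$Z(M)=\omega_i\binom{R_x^\sharp}{S_x^\sharp},\qquad \sum_{I_\infty}\omega_j\chi(M,X_j)=\omega_iS^\flat_x,\qquad \sum_{I_0}\omega_j\chi(M,X_j)=-\omega_iR^\flat_x.\tag{4}$$

We call $x=(Z_\infty/Z_0)|_{q=1}$ the *slope* of $M$ and of its shifts. In view of (3) and (4), the main task is to prove purity.

### 2.2. A sequence of spherical families

We define families $W_k=(W_k^i)$ for $k\in\mathbb Z$, indexed by $I_\infty$ for even $k$ and by $I_0$ for odd $k$. Put $W_0^i=X_i$ and $W_1^j=X_j[1]$. Extend in both directions by

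$$\tau_k(W_{k+1}^i)=W_{k-1}^i[1],\qquad\text{where }\tau_k=\prod_j\phi_{W_k^j}.\tag{5}$$

Each family consists of pairwise orthogonal spherical objects, and $\tau_0=T$, $\tau_1=U$.

Applying $\tau_k$ gives $h(W_k^j,W_{k+1}^i)=q_2^{-1}h(W_k^j,W_{k-1}^i)$. By duality and induction from (2), for all $k$,

$$h(W_k^i,W_{k+1}^j)=a_{ij},\qquad h(W_{k+1}^j,W_k^i)=a_{ij}q_2.\tag{6}$$

So (5) gives triangles

$$W_{k-1}^i\to\bigoplus_j(W_k^j)^{\oplus a_{ij}}\to W_{k+1}^i\to W_{k-1}^i[1].\tag{7}$$

It also gives $\tau_k\tau_{k+1}=\tau_{k-1}\tau_k$. Thus $\delta=\tau_k\tau_{k+1}$ is independent of $k$, and

$$\delta\tau_{k+1}\delta^{-1}=\tau_{k-1},\qquad \delta W_{k+1}^i=W^i_{k-1}[1]\langle1\rangle.\tag{8}$$

Write $\operatorname{ext}(\cdots)$ for closure under extensions and $\langle\pm1\rangle$. Put

$$\mathcal C_k=\operatorname{ext}(W_k,W_{k+1}),\qquad \mathcal H_k=\operatorname{ext}(W_k,W_{k+1}[-1]).$$

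By (5), $\tau_k\mathcal H_k=\mathcal C_{k-1}$.

**Lemma 1.** *Let $k,l\in\mathbb Z$. The family $W_l$ lies in a shift of $\mathcal H_k$. Moreover, either $\mathcal C_l$ lies in a shift of $\mathcal H_k$, or $\mathcal C_l$ is a shift of $\mathcal C_k$ and $\tau_{l+1}=\tau_{k+1}$.*

*Proof.* The argument uses only (5)–(7) and the orthogonality of each spherical family. We may therefore renumber so that $k=0$. Put $E_l=W_l[-1]$.

Let $\mathcal D'$ be the triangulated subcategory generated by $W_0$ and $E_1$, *without* 𝕏-shifts. By (6), the groups $\operatorname{Hom}(-,-[r])$ between these generators vanish for $r\ne0,1$. For $r=0$ they contain only multiples of identities. For $r=1$ they are nonzero only from $W_0$ to $E_1$.

The generators thus form a simple-minded collection. Their extension closure $\mathcal A\subset\mathcal H_0$ is the heart of a bounded t-structure on $\mathcal D'$, and they are its simples. Since $\operatorname{Hom}(\mathcal A,\mathcal A[r])=0$ for $r\geq2$, every object of $\mathcal D'$ is the sum of its shifted cohomologies. Each $W_l^i$ lies in $\mathcal D'$ by (7), and it is indecomposable because it is spherical. So it lies in a shift of $\mathcal A$.

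Define $z:K_0(\mathcal D')\to\mathbb R^2$ by $z(W_0^i)=\omega_i(1,0)$ and $z(E_1^j)=\omega_j(0,1)$. On nonzero objects of $\mathcal A$, the vector $z$ is nonzero with nonnegative coordinates. By (7),

$$z(E_l^i)=\omega_i(u_{l-1},u_l),\qquad\text{where } u_0=0,\quad u_1=1,\quad u_{l+1}+u_{l-1}=\lambda u_l.$$

Again by (7), the families $E_2$ and $W_{-1}$ lie in $\mathcal A$. If $E_{l-1}$ and $E_l$ lie in $\mathcal A$, then $E_{l+1}^i$ is the cone of a morphism in $\mathcal A$. It therefore lies in $\mathcal A$ or in $\mathcal A[1]$, and the sign of $z$ decides which. Dually, if $W_l$ and $W_{l+1}$ lie in $\mathcal A$, then $W_{l-1}^i$ lies in $\mathcal A$ or $\mathcal A[-1]$, according to the sign of $z$.

*Case $\lambda\geq2$.* Here $u_l=-u_{-l}>0$ for $l\ge1$. By induction, $E_l\subset\mathcal A$ for $l\geq1$ and $W_l\subset\mathcal A$ for $l\le0$. Thus $\mathcal C_l\subset\mathcal H_0[1]$ for $l\geq1$, and $\mathcal C_l\subset\mathcal H_0$ for $l\le-1$. This proves the lemma in this case.

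*Case $\lambda<2$.* The graph is of type ADE, and $\lambda=2\cos(\pi/n)$, where $n\geq3$ is its Coxeter number. Then $u_l=\sin(l\pi/n)/\sin(\pi/n)$. The induction gives $E_1,\dots,E_n\subset\mathcal A$ and $E_{n+1}\subset\mathcal A[1]$, with

$$z(E_n^i)=\omega_i(1,0),\qquad z(E_{n+1}^j[-1])=\omega_j(0,1).$$

All composition factors of $E_n^i$ therefore belong to $W_0$. These have no extensions among themselves, so $E_n^i=W_0^{\nu(i)}$ for some index $\nu(i)$ with $\omega_{\nu(i)}=\omega_i$. The map $\nu$ is injective by orthogonality. It is surjective because the squares of the weights $\omega_i$ sum to $1$ on each index set.

Likewise $E_{n+1}[-1]$ is a reindexing of $E_1$. By (5), $W_{l+n}$ is then a reindexing of $W_l[1]$ for every $l$. Hence $\tau_{l+n}=\tau_l$ and $\mathcal C_{l+n}=\mathcal C_l[1]$. Since $\mathcal C_l\subset\mathcal H_0[1]$ for $1\le l\le n-1$, the lemma follows. ∎

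Now set, with $i$ ranging over $I_\infty$ and $j$ over $I_0$,

$$\mathcal H^+=\mathcal H_0=\operatorname{ext}(X_i,X_j),\qquad \mathcal H^-=\mathcal C_0[-1]=\operatorname{ext}(X_i[-1],X_j).$$

**Proposition 2.** *Every object of $\mathcal O$ lies in a shift of $\mathcal H^+$ or of $\mathcal H^-$.*

*Proof.* By (8) and the identity $\tau_k^{-1}=\tau_{k+1}\delta^{-1}$, every $g$ can be written as $\tau_{k_r}\cdots\tau_{k_1}\delta^m$. Choose $r$ minimal. Then $\tau_{k_a}\ne\tau_{k_{a+1}+1}$ for $1\le a<r$. Otherwise two adjacent factors would multiply to $\delta$, which could be moved to the right.

Put $M_0=\delta^mX_i$ and $M_a=\tau_{k_a}M_{a-1}$. By (8), $M_0$ is a shift of a member of some $W_l$. By Lemma 1 it lies in a shift of each $\mathcal H_k$. This settles $r=0$ and starts an induction.

If $M_{a-1}$ lies in a shift of $\mathcal H_{k_a}$, then $M_a$ lies in a shift of $\mathcal C_{k_a-1}$. For $a<r$, Lemma 1 and minimality place this category in a shift of $\mathcal H_{k_{a+1}}$. So $gX_i=M_r$ lies in a shift of $\mathcal C_{k_r-1}$. Apply Lemma 1 once more, with $k=0$. ∎

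### 2.3. Purity

**Lemma 3.** *An object of $\mathcal O$ of slope $c\in\{0,\infty\}$ is a shift of some $X_j$ with $j\in I_c$.*

*Proof.* Let $M$ be such an object, and filter it as in Proposition 2. The factors indexed outside $I_c$ all contribute with the same sign to the coordinate of $Z|_{q=1}$ that vanishes. So there are none.

After a shift, $M$ is thus filtered by objects $X_j\langle k\rangle$ with $j\in I_c$. Let $f_j\in\mathbb N[q^{\pm1}]$ record the multiplicities. Then

$$1-q=\chi(M,M)=(1-q)\sum_j f_j\overline{f_j}.$$

Hence $\sum_jf_j(1)^2=1$, and there is exactly one factor. ∎

**Lemma 4.** *Let $M\in\mathcal O$ have slope $x$, and shift it into $\mathcal H^+$ or $\mathcal H^-$. For $i\in I_\infty$ and $j\in I_0$, the following polynomials are pure of the indicated weights.*

| | $h(P_i,M)$ | $h(P_j,M)$ | $h(M,X_i)$, if $x\ne\infty$ | $h(M,X_j)$, if $x\ne0$ |
|---|---|---|---|---|
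| $M\in\mathcal H^+$ | 0 | 0 | 0 | 1 |
| $M\in\mathcal H^-$ | 1 | 0 | 0 | 0 |

*A finite positive slope forces the first row, and a negative slope forces the second.*

*Proof.* By long exact sequences, any weight occurring in $h(N,M)$ occurs in $h(N,-)$ for some filtration factor of $M$. This gives the first two columns. The last assertion then follows from (3).

Suppose $x\ne\infty$. By (2), $h(X_i,-)$ has weights in $\{0,1\}$ on $\mathcal H^+$ and in $\{1,2\}$ on $\mathcal H^-$.

The triangle defining $T$ gives $h(P_j,T^kM)=h(P_j,M)$ for all $j\in I_0$ and $k\in\mathbb Z$. These polynomials have weight $0$ and are not all zero. By Proposition 2, $T^kM$ therefore lies in $\mathcal H^+$ or $\mathcal H^-$ *without any shift*. Its slope is $x+k\lambda$, so it lies in $\mathcal H^+$ for $k\gg0$ and in $\mathcal H^-$ for $k\ll0$.

But $h(X_i,T^kM)=q^kh(X_i,M)$ has the same weights for every $k$. Hence $h(X_i,M)$ is pure of weight $1$, and duality gives the third column.

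Now suppose $x\ne0$. Take $M'=M$ in the first row and $M'=M[1]$ in the second, so that every $h(P_i,M')$ has weight $0$. As before, $U^kM'$ lies in $\mathcal H^+$ or $\mathcal H^-[1]$. Both cases occur, because its reciprocal slope is $1/x-k\lambda$. On these two categories $h(X_j,-)$ has weights in $\{0,1\}$ and $\{-1,0\}$ respectively. So $h(X_j,M')$ is pure of weight $0$, and duality gives the fourth column. ∎

*Proof of Theorem A.* For the purity of $h(M,N)$, apply a word in $T^{\pm1},U^{\pm1}$ and a shift to arrange that $N=X_j$, with $j\in I_{c'}$ say. If the slope of $M$ is now different from $c'$, use Lemma 4. Otherwise Lemma 3 shows that $M$ is a shift of $N$ or that $h(M,N)=0$. The purity of $h(P_j,M)$ is also in Lemma 4.

If $g_1(c)=g'_1(c')$, apply Lemma 3 to $g'^{-1}gX_i$. It shows that $g_qe_c$ is proportional to $g'_qe_{c'}$. So both fractions are well defined, and part 1 is proved.

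Part 2 follows by inserting the weights of Lemma 4 into (3) and (4).

For part 3, Lemma 4 applied to $g'^{-1}M$ shows that the terms of each sum have a common weight. By (3), we may replace $h$ by $\chi$.

The formula $[\phi_XN]=[N]-\chi(X,N)[X]$ shows that $T$ and $U$ act by $T_q$ and $U_q$ on the span of the two classes $\sum_{I_\infty}\omega_j[X_j]$ and $\sum_{I_0}\omega_j[X_j]$. Therefore

$$\sum_{j\in I_{c'}}\omega_j[g'X_j]=R_y^\sharp\sum_{I_\infty}\omega_j[X_j]+S_y^\sharp\sum_{I_0}\omega_j[X_j],$$

and (4) gives the first identity. The second sum equals

$$\pm\det\big(e_{c'},\,(g'_q)^{-1}Z(M)\big)=\pm(\det g'_q)^{-1}\det\big(g'_qe_{c'},\,Z(M)\big).$$

Since $\det g'_q$ is a power of $q$, this gives the second identity. ∎

### 2.4. Purity fails for general spherical objects

Suppose $Q$ has at least three vertices. Choose a vertex $j$ with distinct neighbours $i,k$, and let $M=\phi_{X_i}^2\phi_{X_k}^{-2}X_j$. A computation in the Grothendieck group gives

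$$\chi(X_j,M)=1-q+a_{ij}^2(q+q^2)-a_{kj}^2(1+q^{-1}).$$

The coefficients of $q^2$ and $q^{-1}$ are nonzero and have opposite signs. So $M$ is not a shift of $X_j$, and by (3), $h(X_j,M)$ is not pure. Thus $\mathcal O$ cannot be replaced in Theorem A by the set of all reachable spherical objects.

## 3. Bigradings in coordinates

Identify the interior of the disk with $\mathbb C$. Let $p$ be the monic polynomial whose roots form the set $\Delta$ of decorations, and put $Y=\mathbb C\setminus\Delta$. In these coordinates the definitions of [KS] and [FQ, §3.2] read as follows.

A bigrading of an immersed path is a choice of continuous real functions $\theta,\psi$ along it, such that the tangent line is $\mathbb Re^{\mathrm i\pi\theta}$ and $2\pi\psi$ is an argument of $p$. Suppose $\sigma$ crosses $\tau$, with anticlockwise angle $\pi a\in(0,\pi)$ from $\sigma$ to $\tau$. The bi-index is

$$(\theta_\sigma-\theta_\tau+a)+(\mathbb X-2)(\psi_\sigma-\psi_\tau).\tag{9}$$

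At a common endpoint, with anticlockwise angle $2\pi a\in(0,2\pi)$, one compares the bigradings after rotating the germ of $\sigma$ onto that of $\tau$. This rotation adds $2a$ to $\theta_\sigma$ and $a$ to $\psi_\sigma$.

Put $\varphi=\theta-\psi$. Then $\pi\varphi$ is the angle from the line field $\mathcal L=\mathbb R\sqrt p$ to the tangent line. Setting $\mathbb X=1$, we find that the weight of an intersection of either kind is

$$d=\varphi_\sigma-\varphi_\tau+a=\lceil\varphi_\sigma-\varphi_\tau\rceil.\tag{10}$$

Let $\gamma$ be a bigraded open arc. Write $\langle\gamma,c\rangle$ for the sum of the contributions of its crossings with a path $c$, evaluated at $q_1=-1$, $q_2=-q$. By (9),

$$\langle\gamma,c\rangle=\sum_{\text{crossings}}\pm(-q)^{\psi_\gamma-\psi_c}.$$

The sign is the intersection sign for the orientations $e^{\mathrm i\pi\theta}$. This is an algebraic intersection number in the infinite cyclic cover of $Y$ defined by $\psi$. So it makes sense for any oriented path $c$ in $Y$ with ends off $\gamma$ and with a choice of $\psi$. It is additive under concatenation and invariant under homotopy of $c$ relative to its ends.

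## 4. Proof of Theorem B

Let $\zeta$ be the coordinate on the domain of $\wp$. Since $4p(\wp)=\wp'^2$, we have, modulo $\pi$,

$$\pi\psi=\arg\wp'(\zeta),\qquad \pi\varphi=\arg d\zeta.$$

So $\varphi$ is constant on straight segments.

The variation of $\psi$ is uniformly bounded on straight segments of bounded length. Indeed, locally $\wp'$ is a unit times a power of $\zeta-\zeta_0$, and $\arg(\zeta-\zeta_0)$ varies by at most $\pi$ along a line. Compactness of the torus makes the bound uniform.

### Step 1. The open arcs and their weights

For $u=r/s$ in lowest terms, join $0$ to $s+\mathrm ir$ by a circular arc. Take its curvature nonzero, but so small that it passes the midpoint closely and its tangent stays away from the direction $x$. Let $\beta_u$ be its image under $\wp$. This is the open arc separating $\eta_u$ from the third decoration. We use the representatives $\gamma_0=\beta_\infty$ and $\gamma_\infty=\beta_0$.

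Along $\beta_u$, the quantity $\varphi_{\beta_u}-\varphi_\ell$ is never an integer. By (10), all crossings of $\beta_u$ with $\ell$ have the same weight. This proves purity. It also shows that the Laurent polynomial $\langle\beta_u,\ell\rangle$ has coefficients of one sign.

The normalisations in [FQ] give the intersections $(\eta_\infty,\eta_0)$ and $(\gamma_c,\eta_c)$ the indices $1$ and $0$. By (10), up to a common integer,

$$\varphi_{\eta_0}=0,\qquad \varphi_{\eta_\infty}=\tfrac12,\qquad \varphi_{\gamma_\infty}\approx0,\qquad \varphi_{\gamma_0}\approx-\tfrac12.$$

So the weight of $\operatorname{Int}(\gamma_\infty,\ell)$ exceeds that of $\operatorname{Int}(\gamma_0,\ell)$ by $0$ if $x>0$, and by $1$ if $x<0$. The expression in Theorem B is therefore $A/B$, where

$$A=\langle\gamma_\infty,\ell\rangle,\qquad B=\langle\gamma_0,\ell\rangle,$$

and it has the sign of $x$.

Parametrise $\ell$ by horizontal displacement $t\in[0,L]$. Shortening it slightly, which changes neither $A$ nor $B$, we may assume that its ends lie in $Y$ and off the finitely many open arcs in use.

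The preimage of $\gamma_0$ has two strands near each vertical lattice line, and that of $\gamma_\infty$ has two near each horizontal one. So at $q=1$ we have $|A|=2|x|L+O(1)$ and $|B|=2L+O(1)$. Hence

$$(A/B)|_{q=1}\to x.\tag{11}$$

### Step 2. The endpoints are negligible

Fix $q>0$ and put $w(t)=q^{-\psi_\ell(t)}$. All constants below are independent of $\ell$.

**Lemma 5.** *$w(0)+w(L)=o(|B|)$ as $L\to\infty$, uniformly in $\ell$.*

*Proof.* Let $r/s$ be a convergent of $x$, so that $|sx-r|<1/s$. We claim that $|\psi_\ell(t+s)-\psi_\ell(t)|$ is bounded by an absolute constant.

Let $\zeta$ be the point with parameter $t$. Consider the triangle with vertices
$$\zeta,\qquad \zeta+s+\mathrm isx,\qquad \zeta+s+\mathrm ir.$$
By continuity we may translate it slightly, so that its boundary misses $\frac12\mathbb Z[\mathrm i]$.

The triangle lies in a parallelogram spanned by $s+\mathrm ir$ and $\pm\mathrm i/s$, which is a fundamental domain for $\mathbb Z[\mathrm i]$. So it contains at most three zeros and three poles of $\wp'$, counted with multiplicity. By the argument principle, $\psi$ changes by at most $6$ around its boundary.

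The side from $\zeta$ to $\zeta+s+\mathrm ir$ is a simple closed geodesic of the torus that misses the fixed points of $\zeta\mapsto-\zeta$. It is therefore disjoint from its negative, and its $\wp$-image is a Jordan curve. Since $\deg p=3$, $\psi$ changes by at most $3$ along this side. The vertical side has length less than $1$, so $\psi$ changes by a bounded amount along it. The claim follows.

If $L\geq2$, every point of $\ell$ is within parameter distance $2$ of a crossing with $\gamma_0$. The function $\psi$ is bounded along each $\beta_u$, because the circular arc has tangent directions at its ends. All terms of $B$ have the same sign. Together these facts give

$$|B|\ \geq\ c\sum_{t\in E}w(t)$$

for some $c>0$ and every $1$-separated set $E\subset[0,L]$.

Let $N(L)$ be the number of distinct convergent denominators $s\leq L$. Take for $E$ the set of these $s$, and then the set of the numbers $L-s$. The claim gives

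$$|B|\geq c'N(L)\,w(0),\qquad |B|\ge c'N(L)\,w(L)$$

for some $c'>0$. Since $x$ is irrational, $N(L)\to\infty$. ∎

### Step 3. Comparison with a rational slope

Fix $u\in\mathbb Q$. Choose $g$ with $g_1(\infty)=u$, and write $(R,S)^t=g_qe_\infty$. Then $R/S=[u]^\sharp_q$. By Theorem A, $S$ is nonzero and has coefficients of one sign.

The arc $\beta_u$ is properly isotopic to $g\gamma_0$. So, up to a common factor $\pm q^k$,

$$\langle\beta_u,\eta_c\rangle=Z_0(g^{-1}X_c)=(\det g_q)^{-1}\det(g_qe_\infty,e_c).$$

We may thus bigrade $\beta_u$ so that $\langle\beta_u,\eta_\infty\rangle=S$ and $\langle\beta_u,\eta_0\rangle=-R$. Define

$$\kappa(c)=\langle\beta_u,c\rangle-S\langle\gamma_\infty,c\rangle+R\langle\gamma_0,c\rangle.$$

Choose small punctured disks around the decorations that miss the three open arcs. The function $\kappa$ vanishes on paths inside these disks. It also vanishes on $\eta_0$ and $\eta_\infty$, for any choice of $\psi$. Since $Y$ deformation retracts onto the union of the disks and these two arcs, $\kappa$ vanishes on every path with both ends in the disks.

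Join each end of $\ell$ to one of the disks by the image of a straight segment of length at most $1$. These connecting paths have boundedly many crossings with the three open arcs, and $\psi$ has bounded variation along them. So $\kappa(\ell)=O(w(0)+w(L))$. Dividing by $SB$ and using Lemma 5, we get

$$\frac AB-[u]_q^\sharp=\frac{\langle\beta_u,\ell\rangle}{SB}+o(1).\tag{12}$$

### Step 4. Signs

Apply (12) first with $q=1$. By (11), for all large $L$ the fraction on the right has the sign of $x-u$ at $q=1$. Each of $\langle\beta_u,\ell\rangle$, $S$ and $B$ has coefficients of one sign. So the fraction has that same sign for every $q>0$.

Now apply (12) with the given $q$. For all rationals $u<x<v$ we obtain, uniformly in $\ell$,

$$[u]^\sharp_q-o(1)\ \le\ A/B\ \le\ [v]^\sharp_q+o(1).$$

Letting $u$ and $v$ tend to $x$ proves Theorem B. ∎

## 5. Proof of Theorem C

Let $N$ be a regular neighbourhood of $\alpha\cup\beta$. Choose a line field $\nu$ on $N\setminus\Delta$ that is tangent to $\alpha$ and transverse to $\beta$. Near each decoration in $N$, choose it one-pronged: in polar coordinates its direction is half the polar angle plus a constant. The prong lies along $\alpha$ if $\alpha$ ends there, and opposite to $\beta$ otherwise.

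The field $\mathcal L$ has the same asymptotic form at each decoration. So the angle from $\mathcal L$ to $\nu$, divided by $\pi$, extends to a continuous map $N\to\mathbb R/\mathbb Z$. Let $\xi\in H^1(N;\mathbb Z)$ be its class.

Along $\alpha$ this map lifts to $\varphi_\alpha$. Along $\beta$ it lifts to $\varphi_\beta-b$, where $\pi b\in(0,\pi)$ is the anticlockwise angle from $\nu$ to $\beta$. At every point of $\alpha\cap\beta$, including common endpoints, $b$ equals the number $a$ in (10).

Take $y,y'\in\alpha\cap\beta$, and the loop that runs from $y$ to $y'$ along $\alpha$ and returns along $\beta$. By (10), $\xi$ takes the value $d(y')-d(y)$ on this loop. Such loops generate $H_1(N)$. Hence $\operatorname{Int}(\alpha,\beta)$ is pure if and only if $\xi=0$.

Since $\alpha\cup\beta$ is connected, the inner regions are disks, and their boundaries also generate $H_1(N)$. Push the boundary of an inner region $F$ slightly into $F$. It becomes a $2k_F$-gon whose sides are alternately tangent and transverse to $\nu$. Passing around a free end of $\alpha$ or $\beta$ creates no corner, since one follows a leaf or a transversal respectively.

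The index of $\nu$ along such a polygon is $(2-k_F)/2$. The index of $\mathcal L$ along it is $m_F/2$. Therefore

$$\xi(\partial F)=2-k_F-m_F,$$

which proves the equivalence of conditions 1 and 2.

Suppose there are $v$ crossings and $e$ common endpoints. The graph $\alpha\cup\beta$ has $v+4-e$ vertices and $2v+2$ edges. It therefore has $v+e$ regions, including the outer one. Also $\sum k_F=2v+e$ and $\sum m_F=n-4+e$. So

$$\sum_F(k_F+m_F-2)=n-4.$$

Every region has $k_F\geq1$. An inner region with $k_F=1$ and $m_F=0$ would be an empty bigon, which is impossible for non-isotopic arcs in minimal position. So the inner terms of the sum are nonnegative. It follows that the outer region satisfies $k_F+m_F\leq n-2$, with equality exactly when all inner terms vanish. This proves the equivalence of conditions 2 and 3.

For $n=3$, equality is forced by $k_F\geq1$. For $n\geq4$, the example in §2.4 gives a pair that is not pure. ∎
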